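# Circular Pattern Matching with Edits in Õ(nk) and Õ(n + k⁴·n/m) Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study circular pattern matching under the edit distance. Given a pattern $P$ of length $m$, a text $T$ of length $n$, and an integer $k$, the task is to report the starting positions of all fragments of $T$ within edit distance $k$ of some rotation of $P$.

Our main result is a deterministic algorithm with runtime $O(n+k^4\log^2k\cdot n/m)$. The best previous bounds of this form were $O(n+k^6\cdot n/m)$ for reporting and $\tilde O(n+k^5\cdot n/m)$ for deciding whether an occurrence exists [Charalampopoulos et al., STACS'24]. Our main tool is a circular version of the *sparsifiers* introduced for pattern matching with wildcards by [Bathie et al., ESA'24]. For instance, if $m=n/2$ and $k=n^{1/4}$, we report all occurrences in $\tilde O(n)$ time, whereas the previous bound was $O(n^{3/2})$.

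We also give a much simpler algorithm with runtime $O(nk\log k)$. It improves on the $O(nk^2)$-time algorithm of [Charalampopoulos et al., ESA'22] and is within a logarithmic factor of the Landau–Vishkin bound for non-circular patterns.

Finally, we determine the complexity of the set of occurrences up to a logarithmic factor. In a text of length $O(m)$, this set is a union of $O(k^4)$ interval chains, and there are instances that require $\Omega(k^4/\log k)$ chains.

## 1 Introduction

Locating the approximate occurrences of a pattern $P$ of length $m$ in a text $T$ of length $n$ is a basic task in string algorithms. When up to $k$ insertions, deletions, and substitutions are allowed, the two classic solutions are the $O(nk)$-time algorithm of Landau and Vishkin [13] and the $O(n+k^4\cdot n/m)$-time algorithm of Cole and Hariharan [9]. Up to logarithmic factors, the exponent $4$ was lowered to $3.5$ by Charalampopoulos, Kociumaka, and Wellnitz [7], and very recently to $3$ by Kociumaka [12]. The occurrences form $O(k^3\cdot n/m)$ arithmetic progressions [6].

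Some patterns, such as circular genomes and contours of shapes, have no distinguished first letter. It is then natural to treat all rotations of $P$ alike [14]. A position $p$ is a *circular $k$-edit occurrence* of $P$ if some fragment of $T$ starting at $p$ is within edit distance $k$ of a rotation of $P$. One may ask to *report* all such positions or to *decide* whether there is one. The problem has been studied under the Hamming distance [4, 5], under the edit distance [5, 8], and online in small space [3].

Table 1 lists the bounds for the edit distance. Earlier work left open whether either of the two classic bounds can be approached when reporting circular occurrences. The Cole–Hariharan bound was out of reach even for the decision version.

**Table 1.** Results on circular pattern matching with $k$ edits.

| Time complexity | Version | Reference |
|---|---|---|
| $O(nk^2)$ | reporting | [5] |
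| $O(nk\log^2k)$ | decision | [5] |
| $O(nk\log k)$ | reporting | Theorem 1.2 |
| $O(n+k^6\cdot n/m)$ | reporting | [8] |
| $O(n+k^5\log^2k\cdot n/m)$ | decision | [8] with [5] |
| $O(n+k^4\log^2k\cdot n/m)$ | reporting | Theorem 1.1 |

**The PILLAR model.** Our algorithms access the strings only through the primitive operations of the PILLAR model [6], so they apply in every setting where these operations are efficient. As in [8], the output is a union of *interval chains*. An interval chain with difference $q$ is a set $W\cup(W+q)\cup\dots\cup(W+aq)$, where $W$ is an interval of integers and $a\ge0$. The previous bound on the number of chains was $O(k^6\cdot n/m)$ [8].

**Our results.** We attain both classic bounds up to logarithmic factors. All our algorithms are deterministic.

**Theorem 1.1.** *The circular $k$-edit occurrences of $P$ in $T$ form a union of $O(k^4\cdot n/m)$ interval chains, which can be computed using $O(k^4\log^2k\cdot n/m)$ time plus $O(k^4\cdot n/m)$ PILLAR operations. In the word RAM model, the occurrences can be listed in $O(n+k^4\log^2k\cdot n/m)$ time.*

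**Theorem 1.2.** *The circular $k$-edit occurrences of $P$ in $T$ can be listed in $O(nk\log k)$ time.*

We also show that $\Omega(k^4/\log k)$ chains may be necessary when $n\le3m/2$ (Theorem 5.1). Theorem 1.1 is therefore optimal up to $\log^{O(1)}k$ factors among PILLAR algorithms that output interval chains. In particular, the cubic bounds of [6, 12] do not extend to circular patterns in this form. The lower bound concerns the size of the output. It does not exclude a faster decision algorithm, or a smaller exponent once $O(n)$ additional time is allowed.

**Technical overview.** An occurrence corresponds to a cheap path in the alignment graph of $\cdots PPP\cdots$ and $T$. We first find all occurrences within a band of $O(k)$ diagonals, for all rotations at once, in $O(k^2\log k)$ time. As the rotation advances, the relevant distances change only $O(k^2)$ times, and each change can be located by binary search. This gives Theorem 1.2.

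For Theorem 1.1 we can afford $O(k^2)$ bands. The hard case is when both strings are within $O(k)$ edits, called *faults*, of a string with a short period $q$. There are $O(k^2)$ bands in which faults of the two strings come close. Elsewhere, following [8], we want to slide one string along the other by multiples of $q$ without increasing the cost. The obstacle is that an optimal path can stay out of phase with the period for a long time, particularly near its ends, whose location depends on the rotation.

Bathie, Charalampopoulos, and Starikovskaya [1] anchor their search at *sparsifiers*: positions around which wildcards are sparse at every scale. We apply their construction to faults taken modulo $m$. A single sparsifier then controls the faults near both ends of an occurrence, so we can repair both ends at once by changing the rotation. Between the ends, the regions delimited by sparsifiers play the role of the locked fragments of [9, 6, 8].

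Sliding can fail only if $\sqrt k\lesssim q\lesssim k$ and the occurrence ends in a cluster of $\Omega(q)$ faults. The same range of periods is the hard one in [12]. There are $O(k/q)$ such clusters, and we show that $O(k^2)$ further bands capture all these occurrences. We select those bands by maintaining trimmed products of distance matrices, a technique from [7]. Our lower bound uses progression-free sets, as does the one in [1].

**Organisation of the paper.** Section 2 fixes notation and introduces circular sparsifiers. Section 3 treats one band and proves Theorem 1.2. Section 4 proves Theorem 1.1, with one reduction deferred to Appendix A. Section 5 contains the lower bound.

## 2 Preliminaries

We assume that $1\le k<m\le n$ and that letters are polynomially bounded integers. We write $\log x$ for $\log_2\max\{x,2\}$. Strings are indexed from $0$, and $S[a..b)=S[a]\cdots S[b-1]$. The edit distance is denoted by $\mathrm{ed}$. The bi-infinite string $S^{\mathbb Z}$ is given by $S^{\mathbb Z}[z]=S[z\bmod|S|]$. A string $Q$ is *primitive* if it is not a power of a shorter string. In that case, two length-$|Q|$ fragments of $Q^{\mathbb Z}$ are equal only if their positions are congruent modulo $|Q|$.

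**Alignment graphs.** The alignment graph of bi-infinite strings $X,Y$ has vertex set $\mathbb Z^2$. The vertex $(x,y)$ lies in *row* $x$, *column* $y$, and *diagonal* $y-x$. It has edges of cost $1$ to $(x+1,y)$ and $(x,y+1)$. It also has an edge to $(x+1,y+1)$, of cost $0$ if $X[x]=Y[y]$ and $1$ otherwise. The distance from $(x,y)$ to $(x',y')$ is $\mathrm{ed}(X[x..x'),Y[y..y'))$, and the diagonals visited by a path of cost $c$ differ by at most $c$.

A vertex $(i,p)$ is a *hit* if a path of cost at most $k$ leads from it to row $i+m$. If $X=P^{\mathbb Z}$ and $Y$ is $T$ padded with a fresh letter, the circular occurrences are exactly the columns $p\in[0,n)$ of the hits with $i\in[0,m)$. A *band* is an interval of $O(k)$ diagonals. A *segment* is a set of consecutive vertices on one diagonal.

**The PILLAR model.** The operations of this model [6] act on fragments of the input strings. They return a letter, a length, a subfragment, or the length of the longest common prefix or suffix of two fragments (an *lcp query*). They also find the occurrences of a fragment in another one that is at most twice as long (an *IPM query*). In the word RAM model, each takes $O(1)$ time after linear-time preprocessing. An lcp query involving $Q^{\mathbb Z}$, for a fragment $Q$, reduces to $O(1)$ operations [4, 6].

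**Sparsifiers.** The next definition and lemma are circular versions of those in [1, Section 2]. Let $\mathcal F$ be a multiset of at most $K$ integers, and let $\Lambda$ be a positive integer with $10K\Lambda\le m$.

**Definition 2.1.** An integer $x$ is a *sparsifier* for $\mathcal F$ if every interval $[a,b]\ni x$ contains at most $(b-a)/\Lambda$ elements of the multiset $\mathcal F+m\mathbb Z$.

In particular, a sparsifier is at distance at least $\Lambda$ from every element of $\mathcal F$.

**Lemma 2.2.** *In $O(K^2)$ time one can compute a set $Z\subset\mathbb R$ with $Z=Z+m$ such that every integer outside the interior of $Z$ is a sparsifier. Modulo $m$, the set $Z$ consists of at most $K$ closed intervals with integer endpoints and total length $O(K\Lambda)$.*

*Proof.* We work on the cycle $\mathbb Z/m\mathbb Z$ and first mark the elements of $\mathcal F$. In a clockwise pass, each element marks the first $\Lambda$ positions after it that this pass has not yet marked. An anticlockwise pass does the same. Let $Z$ be the union of $[x-1,x+1]$ over the marked positions $x$. Every maximal run of marked positions contains an element of $\mathcal F$, which gives the size bounds. If the runs are stored as intervals, each element takes $O(K)$ time.

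Let $x$ be unmarked. If $0\le x-a<m$, each element in $[a,x]$ has marked its own $\Lambda$ positions in $(a,x)$, so there are at most $(x-a)/\Lambda$ such elements. This extends to all $a\le x$, since a full turn contains at most $K\le m/\Lambda$ elements. Adding the symmetric bound for $[x,b]$ completes the proof. ∎

## 3 Processing a Band in the PILLAR Model

Number the diagonals of a band from $0$ to $w$. Discard all vertices outside the band, and give cost $0$ to all edges along diagonals $0$ and $w$. For rows $x\le x'$, let $A_{x,x'}[d,e]$ be the distance in this graph from row $x$ on diagonal $d$ to row $x'$ on diagonal $e$. Let $\Delta[e,a]=|e-a|$, write $\otimes$ for the min-plus product, and put
$$M_{x,x'}=A_{x,x'}\otimes\Delta .$$
A matrix $M$ is *Monge* if $M[d,a]-M[d-1,a]$ is non-increasing in $a$ for every $d$. The next lemma is a form of Tiskin's seaweed combing [15], accelerated by the lcp jumps of [13].

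**Lemma 3.1.**

1. *$M_{x,x'}$ is Monge, and its adjacent rows differ by at most $1$ in every entry.*
2. *Fix $x'$ and let $x$ decrease from $x'$ to any given row. Then $M_{x,x'}$ evolves from $\Delta$ through at most $2w^2$ steps. A step replaces one row $d$ by one plus the minimum of rows $d-1,d,d+1$. This adds $1$ to an interval of row $d$ and preserves (1). The steps can be listed using $O(w^2\log w)$ time and $O(w^2)$ lcp queries.*
3. *The same holds for the columns of $M_{x,x'}$ when $x$ is fixed and $x'$ increases. Moreover, $M_{x,x'}\otimes M_{x',x''}=M_{x,x''}$.*

*Proof.* We turn $M_{x+1,x'}$ into $M_{x,x'}$ in place, applying the shortest-path recurrence for $d=w,\dots,0$. We maintain thresholds $\alpha_d\ge\beta_d$ such that
$$M[d,a]-M[d-1,a]=[a\le\alpha_d]+[a\le\beta_d]-1 .$$
This invariant implies (1). It holds for $M_{x',x'}=\Delta$ with $\alpha_d=\beta_d=d-1$.

If the edge leaving row $x$ along diagonal $d$ has cost $0$, the invariant shows that row $d$ of $M$ does not change. Otherwise, the recurrence is the operation in (2). It increases $M[d,a]$, by exactly $1$, if and only if neither $M[d-1,a]$ nor $M[d+1,a]$ is smaller than $M[d,a]$. This means $\beta_d<a\le\alpha_{d+1}$. Thus nothing happens unless $\beta_d<\alpha_{d+1}$. In that case, we restore the invariant by swapping these two thresholds and sorting both affected pairs.

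Each such step reduces the number of increasing pairs in the sequence $\alpha_1,\beta_1,\dots,\alpha_w,\beta_w$. Hence there are at most $\binom{2w}2$ steps. To list them, we keep in a priority queue the next mismatch on each inner diagonal $d$ with $\beta_d<\alpha_{d+1}$. After a step, three lcp queries update the queue.

By (1), $A\otimes\Delta=\Delta\otimes A\otimes\Delta$. The same argument for the reversed strings gives $\Delta\otimes A=\Delta\otimes A\otimes\Delta$. So the definition of $M$ is symmetric under reversal, which proves the first part of (3). The second part follows from $\Delta\otimes M_{x',x''}=M_{x',x''}$. ∎

**Lemma 3.2.** *Suppose that we store the row minima of a Monge matrix $N$ with $O(w)$ rows, together with a non-decreasing sequence of witness columns attaining them. Suppose that an interval of column $a$ decreases by $1$ and $N$ remains Monge. If $t$ minima change, we can update this information using $O(t+\log w)$ time and $O(t+1)$ accesses to $N$.*

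*Proof.* We find the rows with witness $a$ by binary search and update those in the interval. Among the rows with a smaller witness, those whose minimum decreases form a suffix. Indeed, let $d<d'$ be two such rows, and let $a'<a$ be the witness of $d'$. If the minimum of row $d$ decreases, then
$$N[d',a]-N[d',a']\le N[d,a]-N[d,a']<0 .$$
We scan this suffix and set its witnesses to $a$. Rows with a larger witness are symmetric. The witnesses remain non-decreasing. ∎

**Lemma 3.3 (Band lemma).** *Given a band $D$ and an interval $I$ of at most $m$ rows, the hits with diagonal in $D$ and row in $I$ form $O(k^2)$ segments. They can be computed using $O(k^2\log k)$ time and $O(k^2)$ lcp queries.*

*Proof.* Widen $D$ by $k+1$ diagonals on each side and modify the wider band as above. A path of cost at most $k$ starting in $D$ never reaches the two extreme diagonals. Let $r=\max I$. For $i\in I$, define
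$$L=M_{i,r},\qquad R=M_{r,i+m},\qquad g[a]=\min_eR[a,e],\qquad f[d]=\min_a\bigl(L[d,a]+g[a]\bigr).$$
By Lemma 3.1(3), the vertex in row $i$ on a diagonal $d$ of $D$ is a hit if and only if $f[d]\le k$.

We list the steps of both matrices and initialise everything directly for $i=r$. We then decrease $i$, performing the steps of $L$ and undoing those of $R$. We store the rows of $L$ and the columns of $R$ in Fenwick trees, so that a step or an access takes $O(\log k)$ time. We maintain $f$ and $g$ with non-decreasing witnesses.

- After a step of $L$ in row $d$, we set $f[d]=1+\min\{f[d-1],f[d],f[d+1]\}$ and copy the witness of a row attaining this minimum. The witnesses remain non-decreasing.
- After undoing a step of $R$, we update $g$ using Lemma 3.2. Each decrement of $g[a]$ decreases one column of the Monge matrix $L[d,a]+g[a]$, and we update $f$ using Lemma 3.2 again.

The entries of $f$ and $g$ are non-negative and initially $O(k)$. Those of $g$ never increase, and each of the $O(k^2)$ steps of $L$ increases one entry of $f$ by at most $1$. Hence $f$ and $g$ undergo $O(k^2)$ changes in total. We visit only the rows $i$ at which some step occurs, and record when each $f[d]$ crosses the threshold $k$. ∎

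**Proof of Theorem 1.2.** Cover the diagonals in $(-m,n)$ by $O(n/k)$ bands, and apply Lemma 3.3 with $I=[0,m)$. The columns of the resulting segments form $O(nk)$ intervals. We list their union within $[0,n)$ using prefix sums. ∎

## 4 Circular Pattern Matching with k Edits in the PILLAR Model

### 4.1 Computing Structure in the Pattern and the Text

We first isolate the almost periodic case. A reduction of this kind appears in [8]. Appendix A derives the version that we need from [6].

**Lemma 4.1.** *Fix a sufficiently large constant $c_0$. Let $I_0\subseteq[0,m)$ and $J_0\subseteq[0,n)$ be intervals of diameter at most $m/8$. In $O(k^4)$ time in the PILLAR model, one can compute $O(k^2)$ bands and, possibly, all of the following:*

- *a primitive string $Q$ of length $q$, where $m\ge c_0k(q+k)$;*
- *a fragment $V$ of $P^{\mathbb Z}$ with $m\le|V|\le9m/8$, and a fragment $U$ of $T$ with $|U|\le2m$;*
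- *alignments of $V$ and $U$ with fragments of $Q^{\mathbb Z}$, of total cost at most $164k$.*

*Whenever $\mathrm{ed}(P^{\mathbb Z}[i..i+m),T[p..p'))\le k$ with $i\in I_0$ and $p\in J_0$, either $p-i$ lies in one of the bands, or these two fragments lie within $V$ and $U$, respectively.*

### 4.2 The Almost Periodic Case

Let $Q,V,U$ be as in Lemma 4.1, and put
$$\Omega=Q^{\mathbb Z},\qquad K=170k,\qquad\Lambda=100(q+K).$$
By the choice of $c_0$, the ratio $m/(K\Lambda)$ exceeds any constant needed below.

Place $V$ and $U$ at position $0$. Add $k+1$ copies of a fresh letter on each side of $V$, and $k+1$ copies of another fresh letter after $U$. Extend the given alignments by deleting these *pads*, and then continue both strings in both directions as $\Omega$ does. This yields bi-infinite strings $X$ (from $V$) and $Y$ (from $U$), with *reference alignments* to $\Omega$ of total cost at most $K$. An lcp query on $X$ and $Y$ takes $O(1)$ PILLAR operations. From now on, hits refer to $X$ and $Y$. Let $I=[-k,|V|-m+k]$ and $J=[0,|U|)$.

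**Observation 4.2.** *The column of a hit in $I\times J$ is a circular $k$-edit occurrence of $P$ in $U$. A hit whose row is within $m-k$ of $I$ has its row in $I$.*

*Proof.* Every pad letter on a path is edited, so a path of cost at most $k$ cannot traverse a whole pad. This gives the second claim. For the first, drop the pad letters of $Y$ and replace those of $X$ by the corresponding letters of $P^{\mathbb Z}$. Neither change increases the cost. ∎

It thus suffices to compute the columns of the hits in $I\times J$.

**Faults and phases.** View the reference alignment of $X$ as a path in the alignment graph of $X$ and $\Omega$. Let $\varphi(x)$ be its first column in row $x$. Each of its edges of cost $1$ yields a *fault* of $X$, located at the row where the edge starts. Then $\mathrm{ed}(X[x..x'),\Omega[\varphi(x)..\varphi(x')))$ is at most the number of faults in $[x,x')$. Define $\psi$ and the faults of $Y$ in the same way.

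Let $Z_X$ and $Z_Y$ be the sets given by Lemma 2.2 for the faults of $X$ and $Y$. Both are non-empty because of the pads. We use the following terms.

- The *offset* of a vertex is $\sigma(x,y)=\psi(y)-\varphi(x)$. The vertex is *in phase* if $q$ divides its offset.
- The *drift* of a path is its final offset minus its initial offset.
- The *faults of a path* from $(x,y)$ to $(x',y')$ are the faults of $X$ in $[x,x')$ and those of $Y$ in $[y,y')$.
- A *gate* is a vertex whose row is a sparsifier for the faults of $X$ and whose column is a sparsifier for the faults of $Y$.

**Lemma 4.3.** *Let $\pi$ be a path from $u$ to $v$ with cost $c$ and $F$ faults.*

1. *The drift of $\pi$ has absolute value at most $c+F$.*
2. *For every multiple $\sigma_0$ of $q$, the distance from $u$ to $v$ is at most $F+|\sigma(u)-\sigma_0|+|\sigma(v)-\sigma_0|$.*
3. *If no inner vertex of $\pi$ is in phase and $\pi$ spans $h$ rows or $h$ columns, then $c+F\ge\lfloor h/(2q)\rfloor$.*
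4. *If no inner vertex of $\pi$ is in phase and $\pi$ passes within $\Lambda/2$ of a gate in both coordinates, then $c\ge3F$.*

*Moreover, every in-phase vertex has a* continuation *forwards to any later row and backwards to any earlier column. This is a path whose cost is at most the number of faults in its closed ranges of rows and columns.*

*Proof.* The two fragments aligned by $\pi$ are within $F$ edits, in total, of their images in $\Omega$. Comparing lengths gives (1). After shifting the first image by $\sigma_0$, the endpoints of the two images differ by $|\sigma(u)-\sigma_0|$ and $|\sigma(v)-\sigma_0|$. This gives (2).

For (3), cut $\pi$ into subpaths spanning $2q$ rows or columns. A subpath with no cost and no faults matches two fragments of $\Omega$. Since $Q$ is primitive, all its vertices would be in phase.

For (4), let $h$ be the larger of the two spans, and suppose that $F\ge1$. One string contributes $F'\ge\max\{1,F/2\}$ faults. By Definition 2.1, $h\ge F'\Lambda-\Lambda/2\ge F\Lambda/4\ge25Fq$. Now (3) gives $c+F\ge12F$.

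To continue from an in-phase vertex $(x,y)$ to row $x'$, follow the reference alignment of $Y$ from $(y,\psi(y))$ until it reaches position $\varphi(x')+\sigma(x,y)$ of $\Omega$. The traversed fragment of $\Omega$ equals $\Omega[\varphi(x)..\varphi(x'))$, so the triangle inequality applies. The backward case is symmetric. ∎

The next lemma is where we use that sparsifiers are defined modulo $m$.

**Lemma 4.4.** *Let $(i,p)$ be a hit and $s=p-i$. There is a path $\pi$ of cost at most $k$ from some vertex $(i',p)$ to row $i'+m$ such that:*

1. *$\pi$ has an in-phase vertex and stays within $2k$ of diagonal $s$, so that $|i'-i|\le2k$;*
2. *every subpath of $\pi$ with no inner in-phase vertex is a shortest path;*
3. *for every gate $(x,x+s)$ with $i+\Lambda\le x\le i+m-\Lambda$, the path $\pi$ has in-phase vertices both before row $x-\Lambda/2$ and after row $x+\Lambda/2$.*

*Proof.* By Lemma 4.3(3), a path witnessing the hit has an in-phase vertex $u^*$ in a row in $[i+m/4,i+3m/4]$. Let $\pi$ be a cheapest path that starts in column $p$, spans exactly $m$ rows, and contains $u^*$. Properties (1) and (2) are immediate.

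Let the *head* of $\pi$ end at its first in-phase vertex $u$, and let the *tail* start at its last in-phase vertex $v$. Say that they span $h_0$ and $h_1$ rows, and put $h=h_0+h_1$. Suppose that (3) fails for $x$. Then $h\ge\Lambda/2-2k\ge\Lambda/4$.

Replace the head by a continuation of $u$ backwards to column $p$, and let $i''$ be its starting row. Replace the tail by a continuation of $v$ to row $i''+m$, or truncate the path at that row if $v$ lies beyond it. A continuation costs at most $K$, so the new path stays within $3K$ of diagonal $s$. It still contains $u^*$.

Let $R=[i-h_1-3K,\,i+h_0+3K]$. The rows of the old and new heads lie in $R$, and those of the old and new tails lie in $R+m$. One of the sparsifiers $x$ and $x-m$ is within $\Lambda/2$ of $R$. The same holds for columns, with $R+s$ widened by $3K$ on each side. By Definition 2.1, the total number $F$ of faults in all these ranges satisfies
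$$F\le2(h+\Lambda)/\Lambda\le10h/\Lambda .$$
The new head and tail together cost at most $F$. By Lemma 4.3(3), the old ones cost at least
$$h/(2q)-2-F\ge50h/\Lambda-2-F>F .$$
This contradicts the choice of $\pi$. ∎

**Exceptional positions and critical diagonals.** Call a connected component of $Z_Y+[-2\Lambda,2\Lambda]$ *heavy* if it contains more than $q/2$ faults of $Y$ and $\Lambda<4q(q+1)$. A column $p$ is *exceptional* if $p+m$ lies in a heavy component.

Section 4.3 defines a set $B$ of *buffers*, which is empty if no component is heavy. For now, we only need that $B$ is a union of $O(K)$ intervals of total length $O(K\Lambda)$. A diagonal $s$ is *critical* if $Z_X+s$ is within $6\Lambda$ of $Z_Y\cup B$. The set of critical diagonals is non-empty and has period $m$. Summing over pairs of intervals shows that, modulo $m$, it consists of $O(K^2)$ intervals of total length $O(K^2\Lambda)$.

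**Lemma 4.5 (Sliding).** *Let $(i,p)$ be a hit and $s=p-i$. Let $t$ be a multiple of $q$ such that no diagonal between $s$ and $s+t$, inclusive, is critical. There is $i'$ with $|i'-i|\le2k$ such that the following hold.*

- *(a) If $i$ is within $4\Lambda$ of $Z_X$, then $(i',p+t)$ is a hit.*
- *(b) If $p$ is not exceptional and all rows between $i$ and $i-t$, inclusive, are at distance at least $2\Lambda$ from $Z_X$, then $(i'-t,p)$ is a hit.*

*Proof.* Take $\pi$ and $i'$ from Lemma 4.4. We cut $\pi$ into pieces, bring their ends into phase, and reassemble them along diagonal $s+t$.

*Cutting.* In case (a), enlarge $Z_X$ by $[i-\Lambda,i+\Lambda]+m\mathbb Z$. In case (b), enlarge $Z_Y$ by $[p-\Lambda,p+\Lambda]+m\mathbb Z$. Call the components of the two resulting sets *row blocks* and *column blocks*. Along every diagonal between $s$ and $s+t$, row blocks are at distance at least $\Lambda$ from column blocks. All these diagonals therefore meet the blocks in the same order, and they enter and leave each block at a gate.

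Let $C_0,\dots,C_r$ be the blocks that diagonal $s$ meets between rows $i$ and $i+m$. Then $C_r=C_0+m\ne C_0$. These two are row blocks in case (a) and column blocks in case (b). Cut $\pi$ where it first reaches each block boundary, from the end of $C_0$ to the beginning of $C_r$. This gives one *piece* per block and *links* between the pieces.

Every cut is within $2k$ of a gate. Thus the links have no faults, the piece of a row block has only faults of $X$, and the piece of a column block has only faults of $Y$. By Lemma 4.4(3), the first and last pieces contain in-phase vertices.

*Bringing the ends into phase.* A *stub* is the part of a piece between a cut and the nearest in-phase vertex of that piece. If a piece has no in-phase vertex, it forms a single stub.

Move the cut end of each stub until its offset equals that of the in-phase end. We move it along its row for a row block, and along its column for a column block. If the stub has no in-phase vertex, move both ends to the offset of some in-phase vertex of $\pi$. Offsets on $\pi$ differ by at most $2K$, so each move has length at most $2K$ and crosses no fault. The two ends remain in order, since they have equal offsets and one of the strings has no fault between them.

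By Lemma 4.3(2), a stub with cost $c$ and $F$ faults can now be replaced by a path of cost at most $F$ and drift $0$. We also discard the links. Let $S$ be the sum of $c-F$ over all stubs and links, and let $\delta$ be their total drift. The new pieces cost at most $k-S$ in total. By parts (1) and (4) of Lemma 4.3,
$$|\delta|\le\sum(c+F)\le2S\le2k .\tag{1}$$

*Reassembling.* We translate the $j$-th new piece by $(0,t_j)$ if $C_j$ is a row block, and by $(-t_j,0)$ otherwise. Set $t_0=t$. Choose $t_j$ so that the initial offset of piece $j$ plus $t_j$ equals the final offset of piece $j-1$ plus $t_{j-1}$. These offsets are multiples of $q$, and hence so is every $t_j$.

Telescoping gives $t_r=t-\delta$. Since (1) also bounds partial sums of the drifts, it likewise gives $|t_j-t|\le2k+2K$. Each translated piece thus stays within $5K$ of diagonal $s+t$. It has moved along a fault-free fragment, so its cost is unchanged and its offsets have grown by $t_j$.

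The facing ends of consecutive translated pieces have equal offsets, and no fault lies between them. They therefore lie on one diagonal, whose edges between them cost $0$. They are in the correct order, because blocks of the same kind are disjoint and blocks of different kinds are at least $\Lambda>10K$ apart. Joining the pieces gives a path of cost at most $k-S$. In case (a), it leads from $(i',p+t)$ to row $i'+m$, and we are done.

*The final row in case (b).* The path starts at $(i'-t,p)$ and ends in row $i'-t+m+\delta$. If $|\delta|\le S$, we truncate it or append $|\delta|$ deletions. Otherwise, $\delta$ is a non-zero multiple of $q$, so $S\ge q/2$ by (1). Moreover, some stub has a fault, again by (1).

We claim that then $\Lambda<4q(q+1)$. Suppose not. A stub with a fault spans more than $\Lambda/2$ rows. Next to its cut, it therefore has a fault-free subpath spanning $2q(q+1)$ rows. This subpath costs at least $q+1$ by Lemma 4.3(3). Its offsets change by at most $1$ per edge, so they stay between two consecutive multiples of $q$. By Lemma 4.3(2), its ends are at distance at most $q$. This contradicts Lemma 4.4(2).

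The block $C_r$ either has no faults or lies in the component of $Z_Y+[-2\Lambda,2\Lambda]$ that contains $p+m$. As $p$ is not exceptional, $C_r$ has at most $q/2\le S$ faults. Replace the last piece by a continuation of its initial vertex to row $i'-t+m$. This continuation stays within $6K$ of diagonal $s+t$ and ends within $7K$ of column $p+m$. It therefore meets only faults in $C_r$, and the total cost is at most $k$. ∎

Call a diagonal in $[-2m,4m]$ *explored* if it is within $2\Lambda$ of a critical diagonal.

**Lemma 4.6.** *Using $O(k^4\log k)$ time plus $O(k^4)$ PILLAR operations, one can compute $O(k^4)$ chains with difference $q$, all of whose elements are columns of hits with row in $I$. They contain the column $p$ of every hit $(i,p)\in I\times J$ for which $p-i$ is explored or $p$ is not exceptional.*

*Proof.* The quantity $\sigma(x,y)-(y-x)$ varies by at most $K$ over the whole graph. By Lemma 4.4(1), the diagonals of all hits thus lie within $2K$ of one residue class modulo $q$. Within an interval of length $\ell$, such diagonals are covered by $O(1+\ell/\Lambda)$ bands. Hence $O(k^2)$ calls to Lemma 3.3 find all hits with row in $I$ on explored diagonals. We output their columns.

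A *gap* is a maximal interval $[g,g']$ of non-critical diagonals that meets $J-I$. There are $O(k^2)$ gaps. For each, take the computed hits on its diagonals $s<g+\Lambda$ whose rows are within $4\Lambda$ of $Z_X$. They lie in $O(1)$ bands and $O(k)$ intervals of rows, so they form $O(k^2)$ segments. For such a segment with diagonal $s$ and column interval $W$, output
$$\bigcup_{0\le j\le(g'-s)/q}(W+jq).$$
By Lemma 4.5(a) and Observation 4.2, all its elements are columns of hits with row in $I$.

Now let $(i,p)\in I\times J$ be a hit on an unexplored diagonal $s$ in a gap $[g,g']$, where $p$ is not exceptional. Suppose first that $i$ is within $3\Lambda+2k$ of $Z_X$. Apply Lemma 4.5(a) with $s+t\in[g+2k,g+2k+q)$. The resulting hit $(i',p+t)$ belongs to one of the above segments. Its chain contains $p$, because $t\le0$ and $p-i'\le s+2k\le g'$.

Otherwise, take the least $j\ge0$ such that $s-jq<g+\Lambda$ or $i+jq$ is within $3\Lambda$ of $Z_X$. Lemma 4.5(b) with $t=-jq$ gives a hit $(i'+jq,p)$. As $Z_X$ has period $m$, we have $jq\le m-4\Lambda$, so the row of this hit lies in $I$ by Observation 4.2. Either its diagonal is explored, or the previous paragraph applies to it. ∎

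### 4.3 The Remaining Positions

Suppose that some component is heavy. Then $q<2K$, $K=O(q^2)$, and $\Lambda=O(K)$. There are at most $2K/q$ heavy components. Put
$$\kappa=q\lceil K/q\rceil\in[K,2K],\qquad N=\lfloor3k/q\rfloor+1 .$$
A *post* is a multiple of $\kappa$ outside $Z_Y$. For each heavy component $H=[\eta,\eta']$, we choose $2N$ posts.

- Let $y_1$ be the first post that is at least $\eta'-m+\Lambda$, and let $y_{j+1}$ be the first post that is at least $y_j+2q^2$.
- Let $y'_1$ be the last post that is at most $\eta-\Lambda$, and let $y'_{j+1}$ be the last post that is at most $y'_j-2q^2$.

The pairs $(y_j,y'_j)$ for $j\le N$ are the *frames* of $H$. There are $O(K^2/q^2)=O(K)$ frames in total. The *buffers* of $H$ are $[\eta-m,y_N]$ and $[y'_N,\eta']$, and $B$ is the union of all buffers. The part of a buffer outside $Z_Y+[-2\Lambda,2\Lambda]$ has length $O(Nq^2)=O(Kq)$. Hence $B$ has total length $O(K\Lambda)$, as promised, and each buffer is shorter than $m/8$.

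**Lemma 4.7.** *Let $(i,p)$ be a hit on a non-critical diagonal $s$, with $p+m\in H$. The path $\pi$ of Lemma 4.4 has in-phase vertices in both columns of some frame of $H$.*

*Proof.* Each of the $2N$ posts $y$ gives a gate $(y-s,y)$ to which Lemma 4.4(3) applies. Call $y$ *missed* if $\pi$ has no in-phase vertex in column $y$. A missed post lies strictly between the columns of two consecutive in-phase vertices of $\pi$. Let the subpath between them have cost $c$ and $F$ faults, and let it cross $r\ge1$ missed posts. Lemma 4.3(4) gives $c\ge3F$.

If the drift of this subpath were $0$, Lemmas 4.3(2) and 4.4(2) would give $c\le F$. Then $c=F=0$, and all its vertices would be in phase. So the drift is a non-zero multiple of $q$, and $c+F\ge q$. The posts are at least $2q^2$ apart, so Lemma 4.3(3) also gives $c+F\ge(r-1)q$. Therefore $c\ge\frac34(c+F)\ge3rq/8$. In total, at most $8k/(3q)<N$ posts are missed. ∎

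Let *band $b$* consist of the diagonals within $3K$ of $b\kappa$. It is *usable* for $H$ if $b\kappa$ is not critical and $\eta-m-b\kappa$ is within $m/4$ of $I$. A *crossing* of a frame $(y,y')$ of $H$ consists of a usable band $b$ and in-phase vertices $(x,y)$ and $(x',y')$ whose diagonals are within $2K$ of $b\kappa$. Its *length* is $x'-x$, and its *cost* is the distance between the two vertices.

For every frame and length, we *select* one cheapest crossing, provided that its cost is at most $k$. At most $2k+1$ lengths qualify for each frame, so $O(k^2)$ crossings are selected.

**Lemma 4.8.** *Let $(i,p)\in I\times J$ be a hit on an unexplored diagonal, with $p$ exceptional. The band of some selected crossing contains a hit with row in $I$ and column $p$.*

*Proof.* Let $b\kappa$ be a multiple of $\kappa$ nearest to $p-i$. Band $b$ is usable for the heavy component $H\ni p+m$. By Lemma 4.7, the path $\pi$ of Lemma 4.4 visits both vertices of a crossing $(x,y),(x',y')$ in band $b$. The selected crossing with the same frame and length is $(x+\tau,y),(x'+\tau,y')$ for some $\tau$, in some band $\hat b$.

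Translate by $(\tau,0)$ the parts of $\pi$ before $(x,y)$ and after $(x',y')$. Their columns lie within $k$ of the buffers, and neither $b\kappa$ nor $\hat b\kappa$ is critical. So these parts meet no fault of $X$, before or after the translation. All four vertices are in phase, so $\varphi(x+\tau)\equiv\varphi(x)$ and $\varphi(x'+\tau)\equiv\varphi(x')\pmod q$. The translated parts therefore read the same letters and have the same costs.

Joining them by a shortest path gives a hit in column $p$ and band $\hat b$. Its row is within $m/8+3K$ of $\eta-m-\hat b\kappa$, and hence within $m/2$ of $I$. By Observation 4.2, it lies in $I$. ∎

**Fact 4.9 ([11], extending [15]).** *Represent a $w\times w$ Monge matrix by its first row, its first column, and its non-zero second differences $M[d,a+1]+M[d+1,a]-M[d,a]-M[d+1,a+1]$. For matrices with $O(w)$ such differences, the representation of a min-plus product can be computed in $O(w\log w)$ time. After $O(w\log w)$-time preprocessing of such a matrix, any entry can be read in $O(\log w)$ time.*

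This applies to the matrices of Lemma 3.1, which have at most two non-zero second differences per row.

**Lemma 4.10.** *The selected crossings can be computed using $O(k^4\log^2k)$ time plus $O(k^4)$ PILLAR operations.*

*Proof.* Use Lemma 3.1 with the two strings exchanged, and let $E(b,j)$ be the matrix of band $b$ between columns $j\kappa$ and $(j+1)\kappa$. Consider the product of these matrices between the columns of a frame. Its entry for a crossing equals the cost of that crossing whenever either is at most $k$. This is because such paths avoid the extreme diagonals, and moving an endpoint by $e$ rows changes an edit distance by at most $e$.

*Few matrices are distinct.* The matrix $E(b,j)$ depends only on $Y[j\kappa..(j+1)\kappa)$ and $X[u\kappa-3K..(u+1)\kappa+3K)$, where $u=j-b$. Mark $j$ if $[j\kappa,(j+1)\kappa]$ contains a fault of $Y$ or a column of a frame. Mark $u$ if $[u\kappa-3K,(u+1)\kappa+3K]$ contains a fault of $X$. There are $O(K)$ marks of each kind. Since $q$ divides $\kappa$, consecutive unmarked indices give equal fragments. So $O(K^2)$ matrices suffice, and we precompute them using Lemma 3.1. Call $E(b,j)$ *plain* if both $j$ and $j-b$ are unmarked. Consecutive plain matrices are equal.

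*Long runs can be trimmed.* Let $\gamma=\lceil2q(q+1)/\kappa\rceil=O(q^2/K)$, and consider a run of at least $\gamma$ plain matrices. In its strip of the graph, the in-phase diagonals and the two extreme diagonals cost nothing. We call them *free*. Consecutive free diagonals are at most $q$ apart. We claim that the product of the run has entries
$$\min_{e\text{ free}}\bigl(|d-e|+|e-a|\bigr).$$
This value is attained by moving to the nearest free diagonal on one side of $d$. No path touching a free diagonal does better. Any other path stays between two consecutive free diagonals and costs more than $q$ by Lemma 4.3(3), whereas going through one of those two costs at most $q$. This proves the claim. Trimming every run to at most $\gamma$ matrices thus preserves its product.

*Sweeping over the bands.* For increasing $b$, we maintain the list of non-plain matrices and trimmed runs between the leftmost and rightmost frame columns. We store it in a balanced tree whose nodes hold the products of their subtrees. Passing from $b$ to $b+1$ shifts the marks of $X$ by one relative to those of $Y$. This changes $O(1)$ items for each marked pair $(j,u)$ with $|j-u-b|\le\gamma+2$, and no other items. There are $O(K^2\gamma)$ changes overall, and each takes $O(K\log^2K)$ time by Fact 4.9.

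Usability changes at $O(K^2)$ values of $b$. Together, these events split the values of $b$ into $O(K^2\gamma)$ intervals. Within an interval, the list and usability are constant. So are the in-phase diagonals in the frame columns, measured relative to $b\kappa$. It suffices to visit one band per interval.

For each frame for which that band is usable, we obtain the product from the tree. We then read the $O(K^2/q^2)=O(K)$ entries of its crossings. The total time is
$$O\bigl(K^2\gamma\cdot(K^2/q^2)\cdot K\log^2K\bigr)=O(k^4\log^2k).\qquad∎$$

**Proof of Theorem 1.1.** Cover $[0,m)\times[0,n)$ by $O(n/m)$ products $I_0\times J_0$, and apply Lemma 4.1 to each. Process the returned bands using Lemma 3.3. If $Q,V,U$ are returned, apply Lemma 4.6, and also apply Lemma 3.3 to the bands of the crossings from Lemma 4.10. Intersect the latter results with $J$ and translate them to positions of $T$. Intersect the former with $[0,n)$. The intersection of a chain with an interval is a union of at most three chains.

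By Observation 4.2, only occurrences are reported. By Lemmas 4.1, 4.6, and 4.8, none is missed. Each product $I_0\times J_0$ contributes $O(k^4)$ chains with a common difference, $O(k^4\log^2k)$ time, and $O(k^4)$ PILLAR operations.

To list the positions, observe that multiplying the generating polynomial of a chain, counted with multiplicities, by $(1-z)(1-z^q)$ leaves at most four terms. Two prefix-sum passes therefore recover the union for one product in $O(m+k^4)$ time. ∎

## 5 A Lower Bound on the Number of Interval Chains

**Theorem 5.1.** *For infinitely many $k$, there are a pattern $P$ of length $m=k^{4+o(1)}$ and a text $T$ of length $n\le3m/2$, over eight letters, whose circular $k$-edit occurrences cannot be written as a union of fewer than $\Omega(k^4/\log k)$ interval chains. This holds even if the chains may have different differences.*

*Proof.* We construct an instance in which every occurrence makes four independent choices, each from $\Theta(k)$ options.

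Let $h$ be large. By Behrend's theorem [2], there is a set $A\subseteq[0,\nu)$ of size $h$ with no three-term arithmetic progression, where $\nu=h^{1+o(1)}$. We also need a set $W\subseteq[0,h)$ with $|W|\ge h/2$ and no progression of more than $2\log h+2$ terms. A uniformly random subset is large enough with probability at least $1/2$, and contains such a progression with probability at most $1/4$. So $W$ exists, and we translate it so that $0\in W$. Put
$$\lambda=10h,\qquad q=2\nu\lambda,\qquad M=20\nu^2q,\qquad k=9h+|W|-5 .$$

Let $G[z]=\star$ if $q$ divides $z$, and let $G[z]$ be the digit $z\bmod5$ otherwise. The text is $G[0..5M/4)$, with $\diamond$ written at positions $M/2+2\nu q(t+1)+1$ for $t\in A$. The pattern is obtained from $G[0..M)$ as follows, where positions always refer to $G$.

- Write $\diamond$ at $M/2+qe+1$ for each $e\in A$.
- Write $\star$ at $q-5w$ for each $w\in W$. These letters form the *comb*.
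- Write $\#$ at all positions in $[q+5,q+5+5h)$.
- For each $a\in A$, remove positions $c_a$ and $c_a+1$, where $c_a=\lambda(a+1)$. The two remaining letters on each side form a *junction*, which reads $34|23$.

Thus $m=M-2h$. Let $s_{t,e}=q(2\nu(t+1)-e)$. We show that the set of occurrences is
$$\mathcal S=\{\,s_{t,e}+c_a+2+5w\;:\;t,e,a\in A,\ w\in W\,\}.$$

*Every element of $\mathcal S$ is an occurrence.* Start the rotation at position $c_a+2$, and initially align position $z$ with $z+s_{t,e}+5w$. This matches one letter of the comb. Delete $5w$ letters $\#$ and substitute the others. From then on, $z$ is aligned with $z+s_{t,e}$, which matches one pair of letters $\diamond$. Insert two letters at each of the other $h-1$ junctions. The cost is at most $(|W|-1)+5h+2(h-1)+2(h-1)=k$.

*Every occurrence lies in $\mathcal S$.* Consider an alignment of cost at most $k$ of a rotation with $T[p..p')$. The *sites* of $P$ are its junctions and its individual letters $\diamond$, letters $\#$, and comb letters. An edit *belongs* to a site if it deletes or substitutes a letter of the site, or inserts a letter inside it. We count the edits.

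- The letters $\#$ need $5h$ edits.
- A junction that the rotation does not cut needs two edits. Otherwise, a digit in each half would be matched, and their residues modulo $5$ would force at least two insertions or deletions between them. A junction cut off-centre needs one edit, since $42$ does not occur in $T$.
- The letters $\star$ of $T$ are $q>5h+k$ apart. So the comb needs $|W|-1$ edits, or $|W|-2$ if the rotation cuts it.
- The fragment $T[p..p')$ has length at least $m-k$, so it contains all letters $\diamond$ of $T$. Their pairwise distances lie in $[2\nu q,M/10]$, while any two letters of sites are less than $\nu q$ or more than $M/3$ apart in the rotation. So at most one $\diamond$ of $T$ is aligned with a site or inserted into one. Hence the letters $\diamond$ of $P$ need $h-1$ edits, and those of $T$ need $h-1$ edits that belong to no site.

These bounds add up to $k+2$, less $2$ if the rotation cuts a junction at its centre, and less at most $1$ otherwise. So the rotation starts at some $c_a+2$, every bound is tight, and there are no other edits. In particular, one comb letter $w$ and one pair $(t,e)$ of letters $\diamond$ are matched.

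As $p\le n-m+k<M/3$, the alignment reaches the matched comb letter before any $\diamond$ of $T$. Up to that point, all edits belong to junctions (two each) and comb letters (one each). Each of these sites is flanked by matched digits. Their residues modulo $5$ force exactly two insertions at a junction and a substitution at a comb letter. The matched comb letter is thus aligned with position $p+(q-5w)-(c_a+2)$, which must be a multiple of $q$.

The matched pair of letters $\diamond$ gives $|p-s_{t,e}-c_a-2|\le k+2h$. Hence $p-s_{t,e}-c_a-2-5w$ is a multiple of $q$ of absolute value at most $k+7h<q$. It is zero, so $p\in\mathcal S$.

*Counting chains.* Suppose that integers $t^*,e^*,a^*,w^*$ satisfy
$$2\nu q\,t^*-q\,e^*+\lambda\,a^*+5w^*=0,\qquad|e^*|,|a^*|\le2\nu-2,\qquad|w^*|\le2h-2 .$$
Each coefficient exceeds the largest possible sum of the later terms in absolute value, so all four integers vanish. Applied to differences of parameters, this gives $|\mathcal S|=h^3|W|\ge h^4/2$. Applied to second differences, it shows that an arithmetic progression in $\mathcal S$ is a progression in each parameter. If it has at least three terms, then $t,e,a$ are constant by the choice of $A$, and its length is $O(\log h)$ by the choice of $W$.

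All elements of $\mathcal S$ are congruent modulo $5$, so every interval chain contained in $\mathcal S$ is an arithmetic progression. Therefore $\Omega(h^4/\log h)$ chains are needed. Finally, $k=\Theta(h)$ and $m=\Theta(h\nu^3)=k^{4+o(1)}$. ∎

## References

1. G. Bathie, P. Charalampopoulos, T. Starikovskaya. Pattern matching with mismatches and wildcards. ESA 2024. arXiv:2402.07732.
2. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. PNAS, 1946.
3. P. Charalampopoulos, T. El Ghazi, J. Ellert, P. Gawrychowski, T. Starikovskaya. Online approximate circular pattern matching in small space. ESA 2026.
4. P. Charalampopoulos, T. Kociumaka, S. P. Pissis, J. Radoszewski, W. Rytter, J. Straszyński, T. Waleń, W. Zuba. Circular pattern matching with $k$ mismatches. JCSS, 2021.
5. P. Charalampopoulos, T. Kociumaka, J. Radoszewski, S. P. Pissis, W. Rytter, T. Waleń, W. Zuba. Approximate circular pattern matching. ESA 2022. Bounds are quoted from the full version, arXiv:2208.08915.
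6. P. Charalampopoulos, T. Kociumaka, P. Wellnitz. Faster approximate pattern matching: A unified approach. FOCS 2020. Numbering follows arXiv:2004.08350.
7. P. Charalampopoulos, T. Kociumaka, P. Wellnitz. Faster pattern matching under edit distance. FOCS 2022. arXiv:2204.03087.
8. P. Charalampopoulos, S. P. Pissis, J. Radoszewski, W. Rytter, T. Waleń, W. Zuba. Approximate circular pattern matching under edit distance. STACS 2024. arXiv:2402.14550.
9. R. Cole, R. Hariharan. Approximate string matching: A simpler faster algorithm. SIAM J. Comput., 2002.
10. N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. Proc. AMS, 1965.
11. P. Gawrychowski, E. Gorbachev, T. Kociumaka. Core-sparse Monge matrix multiplication: Improved algorithm and applications. ESA 2025. arXiv:2408.04613.
12. T. Kociumaka. Pattern matching with edits in $\tilde O(n+k^3\cdot n/m)$ time. arXiv:2611.37493, 2026.
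13. G. M. Landau, U. Vishkin. Fast parallel and serial approximate string matching. J. Algorithms, 1989.
14. M. Maes. On a cyclic string-to-string correction problem. Inf. Process. Lett., 1990.
15. A. Tiskin. Semi-local string comparison: Algorithmic techniques and applications. arXiv:0707.3619.

## A Omitted Proof from Section 4.1

We use two known tools. The first is the Landau–Vishkin algorithm [13]. From a given vertex, it finds the furthest row reachable with each cost up to $O(k)$, forwards or backwards, together with a path. This takes $O(k^2)$ time in the PILLAR model. The second tool is the following.

**Fact A.1 ([6, Main Theorem 9 and Lemmas 5.21, 5.24, 6.4, 6.5]; see also [8, Section 2]).** *Let $|T'|=O(|S|)$ and $1\le k\le|S|$. In $O(k^4)$ time in the PILLAR model, one can compute one of the following:*

- *(i) a set of size $O(k^2)$ consisting of the starting positions of all fragments of $T'$ within edit distance $k$ of $S$;*
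- *(ii) a primitive string $Q$ with $|Q|\le|S|/(128k)$, and an alignment of cost less than $8k$ of $S$ with a fragment of $Q^{\mathbb Z}$.*

**Proof of Lemma 4.1.** If $m<2c_0k^2$, then $O(k)$ bands cover $J_0-I_0$. Assume otherwise. Write $I_0=[i_0,i_1]$, $J_0=[p_0,p_1]$, and $X=P^{\mathbb Z}$. Call $X[i..i+m)$, for $i\in I_0$, a *window*. All relevant fragments of $T$ lie in $T'=T[p_0..\min\{n,p_0+2m\})$. If Fact A.1 has outcome (i) for a fragment $S$ of $X$, then one band per reported position handles all windows containing $S$.

*The core.* Every window contains $C=X[i_1..i_0+m)$, and $|C|\ge7m/8$. Apply Fact A.1 to $C$. We may assume outcome (ii), with a string $Q$ of length $q$ and an alignment $\mathcal A$.

Suppose that $q>m/(2c_0k)$. Choose $k+1$ disjoint length-$2q$ fragments of $C$ that $\mathcal A$ matches exactly. Each has smallest period $q$, so it has $O(m/q)=O(k)$ occurrences in $T'$, which we find with IPM queries. Any alignment of a window with cost at most $k$ matches one of these fragments exactly. Hence $O(k^2)$ bands suffice. We may therefore assume that $m\ge c_0k(q+k)$.

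Two alignments with $Q^{\mathbb Z}$ of cost $O(k)$ that cover a common fragment of length $m/3$ both match some $q$ consecutive letters of it exactly. Since $Q$ is primitive, they agree there up to a shift by a multiple of $q$. We can thus *splice* a prefix of one with a suffix of the other.

*The fragment $V$.* Let $(x^*,z^*)$ be a vertex of $\mathcal A$ in the middle row of $C$. Compute the least $a\ge i_0$ such that $X[a..x^*)$ is within $16k$ edits of a fragment of $Q^{\mathbb Z}$ ending at $z^*$. If $a>i_0$, apply Fact A.1 to $X[a-1..i_0+m)$, which lies in every window starting before $a$.

Outcome (ii) is impossible here. Suppose that it returns $Q'$ and $\mathcal A'$. The alignments $\mathcal A$ and $\mathcal A'$ have fewer than $16k$ edits together. So both match exactly some fragment of the left half of $C$ of length at least $m/(40k)\ge|Q|+|Q'|$. By the periodicity lemma [10], $Q'$ is a rotation of $Q$. Splicing $\mathcal A'$ with $\mathcal A$ then contradicts the minimality of $a$.

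Thus $O(k^2)$ bands handle the windows starting before $a$. Symmetrically, we compute $b\le i_1+m$ and handle the windows ending after $b$. All remaining windows lie in $V=X[a..b)$, for which we have an alignment of cost at most $32k$. If $|V|<m$, no window remains.

*The fragment $U$.* Let $T[p..p')$, with $p\in J_0$, be within $k$ edits of a remaining window. It is within $33k$ edits of a fragment of $Q^{\mathbb Z}$, and it contains $C'=T[p_1..p_0+m-k)$. We look for an alignment of $C'$ with a fragment of $Q^{\mathbb Z}$ of cost at most $33k$. To do so, we split $C'$ into $33k+1$ near-equal parts, one of which must be matched exactly. We locate $Q$ among the first $2q-1$ letters of each part with an IPM query, and extend in both directions. This takes $O(k^3)$ time. If $C'$ does not fit in $T$ or no such alignment exists, no occurrence remains.

Otherwise, take a vertex of this alignment in the middle row of $C'$. Let $U$ be obtained by extending from it as far as possible within $T'$, with at most $66k$ edits in each direction. Splicing in each half of $C'$ shows that $U$ contains every fragment $T[p..p')$ as above. The alignments of $V$ and $U$ cost at most $32k+132k=164k$ in total. ∎
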